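# Infinite friezes and bracelets beyond surfaces and affine type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunawan, Musiker and Vogel built infinite friezes of cluster algebra elements on the annulus and the once-punctured disk, and identified their growth coefficients with bracelets. We extend this to every skew-symmetrizable cluster algebra with a reddening sequence. A finite orbit of the Donaldson–Thomas transformation that misses some cluster gives a frieze and a family of bracelets. We prove that, apart from the punctured disk, these bracelets are theta functions if and only if the compatibility degrees of the orbit form a cycle. We then expand every frieze entry in theta functions. Applications include all weighted projective lines, the Grassmannians $\mathrm{Gr}(k,mk)$, and a correction to the known statement in twisted affine types.

## 1. Introduction

### 1.1 Previous results

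Gunawan, Musiker and Vogel [GMV, Thm. 4.2, Thm. 5.4, Prop. 6.1] proved that the generalized peripheral arcs of an annulus or once-punctured disk form an infinite frieze of positive Laurent polynomials. Its growth coefficients are bracelets, and its entries satisfy progression formulas involving complementary arcs.

The strongest related results I know are the following.

* In simply laced affine type, the friezes of all tubes have the same growth coefficients [BFPT, BBGTY, BFPTY].
* Reading and Stella [RS] determined the theta functions of acyclic affine type, including a Chebyshev recursion on the imaginary ray. Plamondon and Stella [PS] used this to identify the growth coefficients of affine tubes with theta functions.
* For surfaces, bracelets are theta functions (Mandel and Qin [MQ]).
* For a quiver containing a double arrow, with suitable inequalities on the adjacent arrows, the Chebyshev polynomials of the associated loop element are theta functions (Cheung, Magee, Mandel and Muller [CMMM]).

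The theorem below assumes no surface, affine root system, double arrow or categorification. Its criterion is necessary as well as sufficient.

### 1.2 The main theorem

Let $B$ be an $r\times r$ skew-symmetrizable matrix with connected diagram, $r\ge2$. We use principal coefficients [FZ]. Every cluster variable has the form
$$u=x^{g(u)}F_u(\hat y),\qquad \hat y^\nu=y^\nu x^{B\nu}.$$
Let $f(u)\in\mathbb N^r$ list the degrees of $F_u$ in $y_1,\dots,y_r$. It vanishes only for initial variables. The *compatibility degree* $(u\|v)$ is the entry of $f(v)$ at $u$, computed from any initial seed containing $u$ [FGy]. We write $\vartheta_m$, $m\in\mathbb Z^r$, for the theta functions of [GHKK].

Assume that $B$ has a *reddening sequence*, that is, some cluster $(x'_1,\dots,x'_r)$ has $g(x'_\alpha)=-e_\alpha$. Its exchange matrix is again $B$. Let $\tau u$ be obtained from $x'$ by the mutations that produce $u$ from $x$. This permutation $\tau$ of the cluster variables is the *Donaldson–Thomas transformation*. Neither its existence nor $\tau$ itself depends on the initial seed, by the mutation rule for $g$-vectors (see [Mu, GS]).

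Let $\mathcal O=\{a_i:i\in\mathbb Z/n\}$, with $a_{i+1}=\tau a_i$, be an orbit of size $n$ that is **disjoint from some cluster**. Take that cluster as the initial one. Put
$$g_i=g(a_i),\quad f_i=f(a_i),\quad t_i=y^{f_i},\quad \delta=\sum_{i=1}^n g_i,\quad t=\prod_{i=1}^n t_i,\quad g_I=\sum_{i\in I}g_i .$$
Define
$$K_{[i,i-2]}=0,\qquad K_{[i,i-1]}=1,\qquad K_{[i,j]}=a_jK_{[i,j-1]}-t_{j-1}K_{[i,j-2]}.$$
These continuants satisfy
$$K_{[i,j-1]}K_{[i+1,j]}-K_{[i,j]}K_{[i+1,j-1]}=t_i\cdots t_{j-1}.$$
So at $y=1$ the array $\mathcal F_{ij}=K_{[i+1,j-1]}$ is a frieze with quiddity row $(a_i)$. Its *growth coefficients* are
$$s_k=K_{[i,i+kn-1]}-t_{i-1}K_{[i+1,i+kn-2]}\qquad(k\ge1).$$
This is the trace of a product of $kn$ consecutive matrices $\left(\begin{smallmatrix}a_j&-t_{j-1}\\1&0\end{smallmatrix}\right)$, so it is independent of $i$.

For $p\in\mathbb N^{\mathbb Z/n}$ let $k=\min_i p_i$. Let $\mathcal I(p)$ be the multiset of all maximal cyclic intervals of the sets $\{i:p_i\ge h\}$, for integers $h>k$. Define the *bracelet*
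$$\mathrm{Br}_p=s_k\prod_{I\in\mathcal I(p)}K_I,$$
omitting $s_k$ if $k=0$. On an annulus, this is a $k$-bracelet times a collection of noncrossing peripheral arcs.

The *disk case* is the one where $B$ is an oriented $n$-cycle with simple arrows, $n\geq 3$, and $\mathcal O$ consists of the $n$ variables obtained by one mutation. This is the once-punctured disk.

**Theorem.** *Outside the disk case, the following are equivalent.*

**(a)** *For all $i,j$, we have $(a_j\|a_i)=[j\equiv i+1]+[j\equiv i-1]$, where $[\,\cdot\,]$ is $1$ if the congruence holds modulo $n$ and $0$ otherwise.*

**(b)** *For all $p\in\mathbb N^{\mathbb Z/n}$, we have $\mathrm{Br}_p=\vartheta_{\sum p_ig_i}$.*

*When they hold, so do the following.*

1. *We have $\delta\ne0$, and $s_k=\vartheta_{k\delta}$ for all $k\ge1$.*
2. *Let $q\ge0$ and $0\le\rho\le n-1$. Put $I=[i,i+\rho-1]$ and $J=[i+\rho+1,i+n-2]$. Then*
$$K_{[i,\,i+qn+\rho-1]}=\sum_{0\le 2h\le q}t^h\vartheta_{(q-2h)\delta+g_I}+t_{i-1}\cdots t_{i+\rho-1}\sum_{0\le 2h\le q-1}t^h\vartheta_{(q-1-2h)\delta+g_J},$$
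*where the second sum is omitted if $\rho=n-1$.*
3. *All $K_{[i,j]}$ with $j\ge i-1$, and all $s_k$, are nonzero Laurent polynomials with nonnegative coefficients in every cluster. Setting $y$ and any one cluster to $1$ gives an infinite frieze of positive integers with $s_1\ge3$.*

In particular, two such orbits missing the same cluster have the same $s_k$ exactly when they have the same $\delta$. The interval $J$ plays the role of the complementary arc of [GMV].

The assumption that $\mathcal O$ misses a cluster cannot be dropped. The short diagonals of an $n$-gon, $n\ge5$, satisfy (a), but their frieze is finite.

**Method and credit.** We show that every $a_i$ becomes a binomial, in two different ways, at two base points of the scattering diagram next to $\delta$. Comparing the two expansions identifies the theta functions. Expanding near an imaginary ray to obtain Chebyshev relations is an idea used in [MQ]. The binomials have the shape of $q$-characters of $\mathfrak{sl}_2$ [FR]. Lemma 3(ii) is a variant of Cao's tropical formula for compatibility degrees [Ca].

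## 2. Tools

Let $d_1,\dots,d_r$ be positive integers with $(d_\alpha b_{\alpha\beta})$ skew-symmetric. Put $\langle m,\nu\rangle=\sum_\alpha d_\alpha m_\alpha\nu_\alpha$, so that $\langle B\nu,\nu\rangle=0$.

Let $R=\mathbb Z[x^{\pm1}][[y]]$ and $\mathfrak m=(y_1,\dots,y_r)$. The *support* of an element of $R$ is the set of its $y$-exponents. Inequalities in $R$ are coefficientwise.

Modulo $\mathfrak m^\ell$, the cluster scattering diagram lies in the finite arrangement of hyperplanes $\nu^\perp\subset\mathbb R^r$ with $\nu\in\mathbb N^r$ and $0<|\nu|<\ell$. A *position* $Q$ is a decreasing sequence $(Q_\ell)$ of open chambers of these arrangements. It is *near* $\xi\in\mathbb R^r$ if $\xi\in\overline{Q_\ell}$ for all $\ell$. The points $\xi\pm\varepsilon(1,\dots,1)$, as $\varepsilon\downarrow0$, define two positions $\xi^\pm$ near $\xi$.

We use the following results of [GHKK, §§1–4 and Prop. 6.4].

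**(F1)** There are continuous $\mathbb Z[[y]]$-algebra automorphisms $T_{Q,Q'}$ of $R$ with $T_{Q',Q''}T_{Q,Q'}=T_{Q,Q''}$. Modulo $\mathfrak m^\ell$, the map $T_{Q,Q'}$ is a composite of wall-crossings
$$x^m\mapsto x^m\psi(\hat y^\nu)^{c\langle m,\nu\rangle},$$
where $\psi$ is a power series with constant term $1$, $c$ is a constant, and $\nu^\perp$ separates $Q_\ell$ from $Q'_\ell$. We write $\varphi|_Q=T_{0^+,Q}(\varphi)$.

**(F2)** The series $\vartheta_m|_Q$ is the sum over broken lines with initial exponent $m$ ending at $Q$. It lies in $x^m\mathbb N[[\hat y]]$ and is congruent to $x^m$ modulo $\mathfrak m$. Also $\vartheta_0=1$.

**(F3)** We have $\vartheta_m\vartheta_{m'}=\vartheta_{m+m'}+\sum_{\nu\ne0}c_\nu y^\nu\vartheta_{m+m'+B\nu}$ with $c_\nu\in\mathbb N$. In particular, $\vartheta_{m+m'}\le\vartheta_m\vartheta_{m'}$ at every position.

**(F4)** Every cluster variable $u$ equals $\vartheta_{g(u)}$. If every $Q_\ell$ meets the interior of the $g$-vector cone of a cluster containing $u$, then $u|_Q=x^{g(u)}$.

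Two further facts follow directly from the definition of broken lines.

**(F5)** If $\nu\neq0$ and $m+B\nu\in\overline{Q_\ell}$ for some $\ell>|\nu|$, then $\nu\notin\operatorname{supp}\vartheta_m|_Q$.

Indeed, the last segment of a contributing broken line would lie in $Q_\ell+\mathbb R_{\ge0}(m+B\nu)\subset Q_\ell$, so it could not start at a bend.

**(F6)** Modulo $\mathfrak m^2$, the only walls are the $e_\alpha^\perp$, with functions $1+\hat y_\alpha$. Hence, with $[c]_+=\max(c,0)$,
$$\vartheta_m|_{0^\pm}\equiv x^m\Big(1+\sum_\alpha[\mp m_\alpha]_+\hat y_\alpha\Big)\pmod{\mathfrak m^2}.$$

Finally, we use tropical duality [FZ, NZ, GHKK]. In a seed with variables $u_\alpha$ and coefficients $y^{c_\alpha}$, the $g(u_\alpha)$ and the $c_\alpha$ are bases of $\mathbb Z^r$, and
$$\langle g(u_\alpha),c_\beta\rangle=d_\alpha[\alpha=\beta].$$
Thus $\langle g(u),\mathbb Z^r\rangle=d_u\mathbb Z$, where $d_u=d_\alpha$ if $u=u_\alpha$. Duality shows that the seed $x'$ has coefficients $y_\alpha^{-1}$ and $d_{x'_\alpha}=d_\alpha$. Hence $d_{\tau u}=d_u$.

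**Lemma 1.** *The terms of lowest total $y$-degree in $\varphi|_Q$ do not depend on $Q$. In particular, if $\varphi$ has disjoint supports at two positions, then $\varphi=0$.*

*Proof.* By (F1), each $T_{Q,Q'}$ acts trivially on every $\mathfrak m^\ell/\mathfrak m^{\ell+1}$. ∎

Call $\langle\xi,\nu\rangle$ the *$\xi$-weight* of a monomial $y^\nu x^m$.

**Lemma 2.** *Fix $\xi\in\mathbb R^r$, $w\in\mathbb R$ and $\varphi\in R$.*

(i) *If $Q$ and $Q'$ are near $\xi$, then $T_{Q,Q'}$ preserves $\xi$-weights. It fixes $x^\xi$ if $\xi$ is integral.*

(ii) *All weights in $\varphi|_{0^+}$ are at most $w$ if and only if all weights in $\varphi|_{\xi^+}$ are. In that case their parts of weight $w$ agree. The same holds for $0^-$ and $\xi^-$ with "at least $w$".*

(iii) *If $\varphi|_{0^+}$ has only weights $\le0$ and $\varphi|_{0^-}$ has only weights $\ge0$, then $\varphi|_{\xi^\pm}$ is the weight-zero part of $\varphi|_{0^\pm}$.*

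*Proof.* A hyperplane $\nu^\perp$ separating two positions near $\xi$ has $\langle\xi,\nu\rangle=0$. This gives (i).

A hyperplane separating $0^+$ from $\xi^+$ has $\langle\xi,\nu\rangle<0$. So transport in either direction adds to a monomial only terms of strictly smaller weight. Between $0^-$ and $\xi^-$ it adds only terms of strictly larger weight. This gives (ii).

In (iii), the weights at $\xi^+$ are $\le0$ and those at $\xi^-$ are $\ge0$. By (i) they are all zero, and (ii) applies with $w=0$. ∎

For cluster variables $u,v$, let $W(u,v)$ be the set of $g(u)$-weights in $v|_Q$, for $Q$ near $g(u)$. By Lemma 2(i), it is independent of $Q$.

**Lemma 3.** *Let $u,v$ be cluster variables and put $g=g(u)$.*

(i) *We have $u|_Q=x^g$ for every $Q$ near $g$. Every nonzero $\nu\in\operatorname{supp}u|_{0^\pm}$ satisfies $\mp\langle g,\nu\rangle\ge d_u$.*

(ii) *Compute the $F$-polynomial of $v$ from a seed containing $u$, and let $E$ be the set of exponents of its variable at $u$. Then $W(u,v)$ is a translate of $d_uE$, and*
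$$d_u\,(u\|v)=\max W(u,v)-\min W(u,v)=\max_{\nu\in\operatorname{supp}v|_{0^+}}\langle g,\nu\rangle-\min_{\nu\in\operatorname{supp}v|_{0^-}}\langle g,\nu\rangle .$$

(iii) *The monomial $y^{f(u)}$ occurs in $F_u$ with coefficient $1$. Moreover,*
$$g(\tau u)=-g-Bf(u),\qquad (\tau u)|_{0^-}=x^{g(\tau u)}\hat y^{f(u)}F_u(\hat y^{-1}).$$

*Proof.* Take a seed containing $u$ and a generic interior point $\eta$ of its cone. The points $g+\varepsilon\eta$ define a position $Q$ near $g$ to which (F4) applies. Lemma 2(i) gives the first claim of (i). Lemma 2(ii) with $w=0$ gives strict inequalities, and all $g$-weights are multiples of $d_u$. This proves (i).

At this position all variables of the seed are monomials in $x$. The separation formula [FZ, Cor. 6.3], applied from this seed, shows that
$$\operatorname{supp}v|_Q=\Big\{\nu_0+\sum_\alpha\nu'_\alpha c_\alpha\Big\},$$
where $\nu_0$ is fixed and $\nu'$ runs over the exponents of the $F$-polynomial in (ii). Tropical duality gives the description of $W(u,v)$. Since $\min E=0$ and $\max E=(u\|v)$, the first equality follows. The second is Lemma 2(ii).

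For (iii), apply the separation formula from the seed $x'$. Its coefficients are $y_\alpha^{-1}$, and $x'_\alpha|_{0^-}=x_\alpha^{-1}$. We obtain
$$(\tau u)|_{0^-}=x^{-g}y^{f(u)}F_u(\hat y^{-1}).$$
Modulo $\mathfrak m$ this equals $x^{g(\tau u)}$, which gives all the assertions. ∎

## 3. Two binomial expansions

Write $F_i=F_{a_i}$, and let $d$ be the common value of the $d_{a_i}$. Put
$$f=\sum_{i=1}^n f_i,\qquad A_i=\hat y^{f_i},\qquad A=\hat y^f.$$
Each $f_i$ is nonzero because $a_i$ is not initial. Lemma 3(iii) gives
$$Bf_i=-g_i-g_{i+1},\qquad t_i=x^{g_i+g_{i+1}}A_i,\qquad t=x^{2\delta}A,\tag{1}$$
and $\operatorname{supp}a_{i+1}|_{0^-}=f_i-\operatorname{supp}F_i$. By Lemma 3(i), every $\nu\in\operatorname{supp}F_i$ satisfies
$$\langle g_i,\nu\rangle\le-d\ \text{ if }\nu\ne0,\qquad \langle g_{i+1},f_i-\nu\rangle\ge d\ \text{ if }\nu\ne f_i.\tag{2}$$
In particular $\langle g_i,f_i\rangle<0<\langle g_{i+1},f_i\rangle$, so $n\ge2$.

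Define the nonnegative numbers
$$M_{ji}=\max_{\nu\in\operatorname{supp}F_i}\langle g_j,\nu\rangle,\qquad N_{ji}=\max_{\nu\in\operatorname{supp}F_{i-1}}\langle -g_j,f_{i-1}-\nu\rangle.$$
Lemma 3(ii) and (2) give
$$d\,(a_j\|a_i)=M_{ji}+N_{ji},\qquad M_{i+1,i}\ge d,\qquad N_{i-1,i}\ge d.\tag{3}$$
So condition (a) says that the compatibility degrees are as small as possible.

**Assume (a) until the end of Section 4.**

**Proposition 4.** *The vectors $f_1,\dots,f_n$ are linearly independent, and*
$$\langle g_j,f_i\rangle=d\big([j\equiv i+1]-[j\equiv i]\big).\tag{4}$$
*Every $\nu\in\operatorname{supp}F_i\setminus\{0,f_i\}$ has $\langle\delta,\nu\rangle<0$. Finally,*
$$a_i|_{\delta^+}=x^{g_i}(1+A_i),\qquad a_i|_{\delta^-}=x^{g_i}(1+A_{i-1}).\tag{5}$$

*Proof.* Condition (a) and (3) force $M_{ji}=d[j\equiv i+1]$. With (2), this gives $\langle g_{i+1},f_i\rangle=d$. Since $\langle Bf_i,f_i\rangle=0$, equation (1) gives $\langle g_i,f_i\rangle=-d$.

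All remaining pairings $\langle g_j,f_i\rangle$ are $\le0$. The sum over all $i,j$ is $\langle\delta,f\rangle=-\frac12\langle Bf,f\rangle=0$, so they vanish. This proves (4).

If $\sum c_if_i=0$, then (4) forces all $c_i$ to be equal. As $f\ne0$, they are zero.

Let $\nu\in\operatorname{supp}F_i\setminus\{0,f_i\}$. By (2), $\langle g_i,\nu\rangle<0$ and $\langle g_{i+1},\nu\rangle\le0$. For every other $j$, $\langle g_j,\nu\rangle\le M_{ji}=0$. Hence $\langle\delta,\nu\rangle<0$, whereas $\langle\delta,f_i\rangle=0$.

Thus $a_i|_{0^+}$ has $\delta$-weights $\le0$, with weight-zero part $x^{g_i}(1+A_i)$. By Lemma 3(iii), $a_i|_{0^-}$ has $\delta$-weights $\ge0$, with weight-zero part $x^{g_i}(1+A_{i-1})$. Lemma 2(iii) gives (5). ∎

Induction on $j$, using (1) and (5), now gives
$$K_{[i,j]}|_{\delta^+}=x^{g_{[i,j]}}\sum_{h=i}^{j+1}A_h\cdots A_j,\qquad K_{[i,j]}|_{\delta^-}=x^{g_{[i,j]}}\sum_{h=i-2}^{j-1}A_{i-1}\cdots A_h,\tag{6}$$
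where empty products are $1$. It follows that $s_k|_{\delta^+}=x^{k\delta}(1+A^k)$.

Let $\lambda\in R$ be the unit with $\lambda|_{\delta^+}=x^\delta$. By Lemma 2(i), also $\lambda|_{\delta^-}=x^\delta$. We have shown that
$$s_k=\lambda^k+t^k\lambda^{-k}.\tag{7}$$

**Lemma 5.** *Outside the disk case, $\delta$ has a negative coordinate, and $\lambda^k\notin\mathbb Q(x,y)$ for every $k\ge1$.*

*Proof.* Suppose $\delta\ge0$. Proposition 4 then forces $F_i=1+y^{f_i}$. By (2), $g_i$ has a negative coordinate, so $F_i$ has a linear term by (F6). Hence $f_i=e_{\alpha_i}$, for distinct indices $\alpha_1,\dots,\alpha_n$.

Applying (F6) at both $0^+$ and $0^-$ gives $g_i=e_{\alpha_{i-1}}-e_{\alpha_i}$. By (1),
$$Be_{\alpha_i}=e_{\alpha_{i+1}}-e_{\alpha_{i-1}}.$$
Since $B$ is connected and $r\ge2$, we get $n\ge3$, and $B$ is the oriented $n$-cycle. Also $a_i=x^{g_i}(1+\hat y_{\alpha_i})$ is the mutation of $x_{\alpha_i}$. This is the disk case, which proves the first claim.

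Suppose $\lambda^k\in\mathbb Q(x,y)$. It is a root of $Z^2-s_kZ+t^k$, so it lies in the unique factorization domain $\mathbb Z[x^{\pm1},y]$ and divides $t^k$ there. It is therefore a monomial up to sign. However, crossing the walls from $\delta^+$ to $0^+$ gives
$$\lambda^k\equiv x^{k\delta}\Big(1+k\sum_\alpha[-\delta_\alpha]_+\hat y_\alpha\Big)\pmod{\mathfrak m^2},$$
which has at least two terms. ∎

## 4. Proof that (a) implies (b) and (1)–(3)

We are outside the disk case. The $A_i$ are algebraically independent by Proposition 4. We will use that a theta function bounded above at $0^+$ by a Laurent polynomial is itself a Laurent polynomial.

**Step 1: $K_I=\vartheta_{g_I}$ whenever $|I|\le n-1$.**

This is known for $|I|\le1$. Let $I=[i,j]$ with $j>i$. By induction and (F3), at every position $\vartheta_{g_I}$ is bounded above by both
$$K_{[i,j-1]}a_j=K_I+t_{j-1}K_{[i,j-2]}\quad\text{and}\quad a_iK_{[i+1,j]}=K_I+t_iK_{[i+2,j]}.$$
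We claim that $\vartheta_{g_I}\le K_I$ at $\delta^\pm$.

If $|I|=2$, the extra term is $t_i$. Its $x$-exponent is $0$, and every position is near $0$. So it does not occur in $\vartheta_{g_I}$, by (F5).

If $|I|\ge3$, the two extra terms have no common monomial. To see this, use (6) and divide by $x^{g_I}$.

* At $\delta^+$, every monomial of the first involves $A_{j-1}$ and not $A_j$. Every monomial of the second equals $A_i$ or involves $A_j$.
* At $\delta^-$, every monomial of the second involves $A_i$ and not $A_{i-1}$. Every monomial of the first equals $A_{j-1}$ or involves $A_{i-1}$.

This proves the claim.

The leading terms of $K_I$ and $\vartheta_{g_I}$ agree. By the claim and (6), every monomial of $K_I-\vartheta_{g_I}$ at $\delta^+$ involves $A_j$. At $\delta^-$ none does, because $j$ is not congruent to any of $i-1,\dots,j-1$. Lemma 1 gives $K_I=\vartheta_{g_I}$.

**Step 2: $s_1=\vartheta_\delta$.**

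For every $i$, Step 1 and (F3) give $\vartheta_\delta\le a_iK_{[i+1,i+n-1]}$ at every position. In particular, $\vartheta_\delta$ is a Laurent polynomial. At $\delta^+$, the right side is
$$x^\delta\sum_S\prod_{h\in S}A_h,$$
summed over those $S\subset\mathbb Z/n$ for which $S\setminus\{i\}$ is a final segment, possibly empty, of $(i+1,\dots,i+n-1)$.

Let $S$ be nonempty and proper. If $n\ge3$, choose $h\in S$ with $h+1\notin S$, and then $i\notin\{h,h+1\}$. The bound for this $i$ excludes $S$. If $n=2$, the term of $S$ is some $t_i$, which (F5) excludes.

Hence $\vartheta_\delta=\lambda+c\,t\lambda^{-1}$ with $c\in\{0,1\}$. Lemma 5 forces $c=1$.

**Step 3: $s_k=\vartheta_{k\delta}$ for $k\ge2$.**

By induction, $\vartheta_{k\delta}\le s_1s_{k-1}$ at every position, so $\vartheta_{k\delta}$ is a Laurent polynomial. At $\delta^+$ the bound is
$$x^{k\delta}(1+A+A^{k-1}+A^k).$$
The monomial $x^{k\delta}A=t\,x^{(k-2)\delta}$ is excluded by (F5), since $\delta^+$ is near $(k-2)\delta$. Thus
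$$\vartheta_{k\delta}=\lambda^k+c'\,t^{k-1}\lambda^{2-k}+c\,t^k\lambda^{-k}$$
for integers $c,c'$, with $c'=0$ if $k=2$.

By (7) and Lemma 5, $\lambda$ is quadratic over $\mathbb Q(x,y)$, with conjugate $t/\lambda$. So the displayed expression is invariant under $\lambda\mapsto t/\lambda$. The powers of $\lambda$ are linearly independent over $\mathbb Z[y]$, as one sees at $\delta^+$ using $\delta\neq0$. Hence $c=1$ and $c'=0$. This proves assertion 1.

**Step 4: all bracelets.**

Put $m=\sum p_ig_i$, $k=\min p_i$ and $P=\prod_{I\in\mathcal I(p)}K_I$. By Steps 1–3, $\mathrm{Br}_p$ is a product of theta functions whose indices sum to $m$.

By (4), the $m$-weight of $A_i$ is $d(p_{i+1}-p_i)$, so $A$ has weight zero. Let $[i,j]\in\mathcal I(p)$ and $h\in[i,j]$. Then $p_h>p_{j+1}$ and $p_h>p_{i-1}$. So $A_h\cdots A_j$ has negative weight, and $A_{i-1}\cdots A_{h-1}$ has positive weight.

By (6), all nonleading terms of $P$ therefore have negative weight at $\delta^+$ and positive weight at $\delta^-$. The supports of $\mathrm{Br}_p$ at these two positions meet only in $0$ and $kf$, and the corresponding coefficients are $1$.

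A summand $y^\nu\vartheta_{m+B\nu}$ in the expansion (F3) of $\mathrm{Br}_p$ contributes $\nu$ to its support at every position. Hence $\mathrm{Br}_p=\vartheta_m$ if $k=0$. If $k>0$, then
$$\mathrm{Br}_p=\vartheta_m+c\,t^k\vartheta_{m-2k\delta},\qquad c\in\{0,1\}.$$

Suppose $c=1$. Then $kf$ is absent from the support of $\vartheta_m$ at both $\delta^+$ and $\delta^-$. So $\vartheta_m-\lambda^kP$ has only negative weights at $\delta^+$ and only positive weights at $\delta^-$. It vanishes by Lemma 1. Since $\vartheta_m\le \mathrm{Br}_p$ is a Laurent polynomial, $\lambda^k=\vartheta_m/P$ is rational. This contradicts Lemma 5, and (b) follows.

**Step 5: all entries.**

Put $U_q=\sum_{h=0}^qt^h\lambda^{q-2h}$ and $U_{-1}=0$. In the first sum of (6), with $j=i+qn+\rho-1$, separate the products according to whether the residue of their length modulo $n$ is at most $\rho$ or exceeds $\rho$. Using (1), we get
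$$K_{[i,i+qn+\rho-1]}=U_qK_I+t_{i-1}\cdots t_{i+\rho-1}\,U_{q-1}K_J.\tag{8}$$
Here $K_J=0$ if $\rho=n-1$. By (7) and assertion 1,
$$U_q=\sum_{0\le2h\le q}t^h\vartheta_{(q-2h)\delta}.$$
Applying (b) to each resulting product proves assertion 2.

**Step 6: positivity.**

The entries and the $s_k$ are polynomials in cluster variables and $y$, so they are Laurent in every cluster. By (F4), their coefficients can be read at a position in the cone of that cluster. These are nonnegative and not all zero, by (F2) and assertions 1 and 2.

Suppose the coefficients of $s_1$ in some cluster sum to at most $2$. Since $s_1^2-2t=s_2$ has nonnegative coefficients, we must have $s_1=\mu+\mu'$ for monomials with $\mu\mu'=t$. Then $\lambda\in\{\mu,\mu'\}$ is rational, a contradiction. This proves assertion 3. ∎

**Remark.** In the disk case, $g_i=e_{i-1}-e_i$ and $F_i=1+y_i$ after relabelling, so (a) holds by (3). Proposition 4, Step 1 and (8) remain valid, with $\delta=0$ and $\lambda=1$. At $y=1$ we get $s_k=2$ and $U_q=q+1$. This recovers the arithmetic friezes of [GMV].

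## 5. Proof that (b) implies (a)

**Lemma 6.** *Let $u$ be a cluster variable and $g=g(u)$. Suppose that $u^N\vartheta_m=\vartheta_{m+Ng}$ for all $N\ge0$. Then all terms of $\vartheta_m|_Q$ have $g$-weight zero, for every $Q$ near $g$.*

*Proof.* Otherwise, choose an exponent $\nu$ of lowest total degree among the terms of nonzero weight. By Lemmas 1 and 2(i), $\nu$ lies in $\operatorname{supp}\vartheta_m|_Q$ for every $Q$ near $g$.

Take the position $Q$ defined by the points $g+\varepsilon(m+B\nu)+\varepsilon^2(1,\dots,1)$. For $\ell=|\nu|+1$ and large $N$, we have $m+Ng+B\nu\in\overline{Q_\ell}$. But $\vartheta_{m+Ng}|_Q=x^{Ng}\,\vartheta_m|_Q$ has $\nu$ in its support. This contradicts (F5). ∎

Assume (b). Clearly $(a_i\|a_i)=0$. If $j\not\equiv i,i\pm1$, then $a_j^Na_i$ is a bracelet for every $N$. Lemma 6 gives $W(a_j,a_i)=\{0\}$, so $(a_j\|a_i)=0$.

For neighbours, put $L=K_{[i,i+1]}$ if $n\ge3$, and $L=s_1$ if $n=2$. Then
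$$a_ia_{i+1}=L+t_i\quad(n\ge3),\qquad a_ia_{i+1}=L+t_i+t_{i+1}\quad(n=2).$$
For $j\in\{i,i+1\}$, every $a_j^NL$ is a bracelet. So near $g_j$ the nonzero element $L$ has pure $g_j$-weight zero, while $a_j$ equals $x^{g_j}$.

Put $w_i=\langle g_{i+1},f_i\rangle=-\langle g_i,f_i\rangle$, which is positive by (2). We obtain
$$W(a_i,a_{i+1})=\{-w_i,0\},\qquad W(a_{i+1},a_i)=\{0,w_i\}\qquad(n\ge3),$$
$$W(a_i,a_{i+1})=\{-w_i,0,w_{i+1}\}\qquad(n=2).$$

In a seed whose $\alpha$-th variable is $a_i$, the variable $a_{i+1}=\tau a_i$ has $g$-vector $-e_\alpha$. By (F6), its $F$-polynomial there contains both $1$ and $y_\alpha$. By Lemma 3(ii), the two smallest elements of $W(a_i,a_{i+1})$ differ by $d$. Hence $w_i=d$ for all $i$, and Lemma 3(ii) gives (a). ∎

## 6. Applications

### 6.1 Affine type

Let $B$ be acyclic of affine type. It has a reddening sequence, as every acyclic matrix does. Let $H$ be the associated hereditary algebra over a sufficiently large finite field. Its Euler form is given by $\chi(e_\alpha,e_\alpha)=d_\alpha$ and $\chi(e_\alpha,e_\beta)=-d_\alpha[-b_{\alpha\beta}]_+$ for $\alpha\ne\beta$.

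By [Ru], exceptional modules $V$ correspond to noninitial cluster variables $u_V$, with
$$f(u_V)=\underline{\dim}\,V,\qquad\langle g(u_V),\nu\rangle=-\chi(\nu,\underline{\dim}\,V).$$
Every exponent of $F_{u_V}$ is the dimension vector of a submodule. Lemma 3(iii) and the Auslander–Reiten formula show that $\tau$ acts on regular exceptional modules as the Auslander–Reiten translation.

Let $E_1,\dots,E_n$, with $E_{i+1}=\tau E_i$, be the mouth of a tube of rank $n\ge2$. These modules are exceptional and pairwise Hom-orthogonal [DR]. We have $d=\dim\operatorname{End}E_i$, because this number equals $\chi(E_i,E_i)$ and divides every value of $\chi(-,E_i)$. Since $H$ is hereditary,
$$M_{ji}\le\dim\operatorname{Ext}^1(E_i,E_j)=d[j\equiv i+1],\qquad N_{ji}\le\dim\operatorname{Hom}(E_{i-1},E_j)=d[j\equiv i-1].$$
So (a) holds by (3).

The vector $\sum\underline{\dim}\,E_i$ is $\tau$-invariant. It therefore equals $\kappa\delta_H$, where $\delta_H$ is the minimal imaginary root and $\kappa$ is a positive integer. Define $\delta_0$ by $\langle\delta_0,-\rangle=-\chi(-,\delta_H)$.

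**Corollary 7.** *The frieze of this tube has $s_k=\vartheta_{k\kappa\delta_0}$.*

In simply laced type, $\kappa=1$. In type $\tilde A$ we recover the annulus frieze of [GMV], because a frieze with nonzero entries is determined by its quiddity row.

The factor $\kappa$ is needed in twisted types. Take type $A_5^{(2)}$, with nonzero entries
$$b_{13}=b_{23}=b_{43}=1,\qquad b_{31}=b_{32}=-1,\qquad b_{34}=-2.$$
Here $\delta_H=(1,1,2,1)$. The two mouths are $\{(1,1,1,0),(0,0,1,1)\}$ and $\{(2,0,2,1),(0,2,2,1)\}$, so $\kappa=1$ and $\kappa=2$ respectively.

Put $y=1$ and $z=x_1x_2x_4$. The mutation sequences $(1,2,3)$, $(4,3)$ and $(\alpha,3,4)$, for $\alpha=1,2$, give the four mouth variables
$$\frac{(1+x_3)^2+z}{x_1x_2x_3},\qquad\frac{1+x_3^2+z}{x_3x_4},\qquad\frac{(1+x_3+z)^2+x_3^2(1+x_3)^2}{x_\alpha^2x_3^2x_4}.$$
At $x=1$, the two growth coefficients are $5\cdot3-2=13$ and $13\cdot13-2=167$. So [PS, Thm. 2.10], which states that all tubes in any affine type have the same growth coefficient, needs the correction given in Corollary 7.

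### 6.2 Weighted projective lines

In the remaining applications we use the standard dictionary with a 2-Calabi–Yau categorification ([FK], [FGy, §§5–6]). Cluster variables are reachable indecomposable rigid objects, $g$-vectors are indices (for the appropriate sign of $B$), and $(X\|Y)=\dim\operatorname{Ext}^1(X,Y)$. If the shift of the initial cluster-tilting object is reachable, then $\tau$ is the shift.

Let $\mathbb X$ be a complex weighted projective line with arbitrary weights $n_1,\dots,n_c\ge2$. In its cluster category [BKL], the shift is the Auslander–Reiten translation, and
$$\operatorname{Ext}^1(X,Y)=\operatorname{Ext}^1_{\mathbb X}(X,Y)\oplus\operatorname{Ext}^1_{\mathbb X}(Y,X)^*.$$
All cluster-tilting objects are reachable [FGe]. Take the canonical tilting bundle $\bigoplus_{0\le\vec x\le\vec c}\mathcal O_{\mathbb X}(\vec x)$ as the initial one.

**Corollary 8.** *The simple sheaves at each exceptional point form an orbit satisfying the theorem. All the resulting friezes have the same growth coefficients, $s_k=\vartheta_{k(e_{\vec c}-e_0)}$.*

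*Proof.* The simple sheaves $S_{l,1},\dots,S_{l,n_l}$ at the $l$-th point form a $\tau$-orbit containing no bundle. Serre duality gives (a). The exact sequences
$$0\to\mathcal O_{\mathbb X}((j-1)\vec x_l)\to\mathcal O_{\mathbb X}(j\vec x_l)\to S_{l,j}\to0$$
show that their indices sum to $e_{\vec c}-e_0$. This is nonzero and independent of $l$. ∎

Domestic weights give affine type $ADE$. All other weights give tubular or wild cases.

### 6.3 Grassmannians

Let $k\ge3$ and $m\ge2$, with $(k,m)\ne(3,2)$. Consider the cluster algebra of $\mathrm{Gr}(k,mk)$ with frozen variables set to $1$. Define subsets of $\mathbb Z/mk$ by
$$I_{2j}=\{0,2,3,\dots,k\}+jk,\qquad I_{2j+1}=\{1,2,\dots,k-1,k+1\}+jk.$$

**Corollary 9.** *The Plücker coordinates $\Delta_{I_i}$, $i\in\mathbb Z/2m$, are the quiddity row of an infinite frieze whose entries are positive Laurent polynomials in every cluster. For every $q\ge1$,*
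$$\operatorname{tr}\left[\left(\prod_{i=1}^{2m}\begin{pmatrix}\Delta_{I_i}&-1\\1&0\end{pmatrix}\right)^{q}\right]$$
*is a theta function, specialized at $y=1$.*

*Proof.* A reddening sequence exists by [MS]. In the categorification of [JKS], the shift is the inverse of the syzygy. By [BB, §2], the syzygy acts on $k$-subsets consisting of two cyclic intervals by
$$[a,a')\cup[b,b')\longmapsto[a',a+k)\cup[b',b+k).$$
This sends $I_i$ to $I_{i+1}$, so the $\Delta_{I_i}$ form an orbit of size $2m$.

Every weakly separated collection extends to a cluster of pairwise weakly separated Plücker coordinates [OPS]. For $2\le i\le2m-2$, we have $I_0\subset[0,k]$ and $I_i\setminus I_0\subset[k+1,mk-1]$. These pairs are weakly separated, so their compatibility degree is $0$.

With $S=[2,k-1]$, we have $I_0=S\cup\{0,k\}$ and $I_1=S\cup\{1,k+1\}$. These are exchanged by a three-term Plücker relation, so their degree is $1$. Since degrees are $\tau$-invariant, (a) holds.

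To find a cluster missing the orbit, delete the points $2+jk$ from $\mathbb Z/mk$. The cyclic intervals of length $k$ in the remaining set are pairwise weakly separated. They include $\{1,3,\dots,k+1\}$, which crosses $I_0$, and $\{0,1,3,\dots,k\}$, which crosses $I_1$. The collection is invariant under translation by $k$, so a Plücker cluster extending it misses the orbit.

The algebra has infinite type, so this is not the disk case. The theorem applies. ∎

When a suitable double arrow can be found, [CMMM] offers another route to Chebyshev relations in such examples. The proofs above do not require one.
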